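\documentclass[nonacm,acmsmall]{acmart}
\usepackage{enumitem}
\setcopyright{none}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\AN}{\mathsf{AN}}
\newcommand{\outdeg}{\deg^{+}}
\newcommand{\tn}[1]{\lVert #1\rVert_{\mathbb T}}

\title{The Price of Almost Navigability in Subpolynomial Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A search graph on $n$ points is $(1-\eps)$-\textit{almost navigable} if every point has, for all but an $\eps$ fraction of the targets, an out-neighbor that is closer to the target. Waizer and Danieli proved that on Euclidean data the worst-case average out-degree is $\Theta(\min\{1/\eps,\sqrt n\})$. For small $\eps$, including full navigability, their hard instances have dimension about $\sqrt n$, and they asked whether this can be reduced.

We show that the entire tradeoff already occurs in dimension $\exp(O(\sqrt{\log n\log\log n}))=n^{o(1)}$, on one dataset that is hard for every $\eps$ at once. In dimension $O(\log^2n)$ we obtain the optimal order for all $\eps\geq C\sqrt{\log n/n}$, and we lose only a factor $O(\log^{1/4}n)$ at $\eps=0$. We also find the leading constant: the worst-case cost is $(1+o(1))/\eps$ when $\sqrt{\log n/n}\ll\eps\ll1$. Whether polylogarithmic dimension suffices with no loss for every $\eps$ remains open.

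The main proof lifts a Reed--Solomon code from a prime field to the reals, one digit at a time. The resulting carry is concentrated on few values, so a polynomial of low degree can remove it.
\end{abstract}

\keywords{nearest-neighbor search, navigability, dimension, Zarankiewicz problem}

\maketitle

\section{Introduction}
\label{sec:intro}

Many systems for nearest-neighbor search store a dataset $P\subset\R^d$ as a directed graph and answer a query by walking greedily toward it. The graph is \emph{navigable} if such a walk never stalls when the query belongs to $P$. Since out-degrees govern both the space and the cost of a step, one wants to know how sparse a navigable graph can be.

Conway et al.~\cite{conway} showed that average out-degree $O(\sqrt n)$ always suffices for $n$ points, sharpening a bound of Diwan et al.~\cite{diwan}. Avi and Musco~\cite{avimusco} allowed each point to fail on an $\eps$ fraction of the targets and obtained average out-degree $4/\eps$. Write $\AN_d(n,\eps)$ for the worst-case average out-degree in $\R^d$, and $\AN(n,\eps)$ for its maximum over $d$. Waizer and Danieli~\cite{wd} proved that both upper bounds have the right order:
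\begin{equation}
 \AN(n,\eps)=\Theta\bigl(\min\{1/\eps,\sqrt n\}\bigr).
 \label{eq:phase}
\end{equation}

Their hard instances are of two kinds. For $\eps\geq C\sqrt{\log n/n}$ they are random points on a sphere of dimension $O(\log n\log^2(1/\eps))$. For smaller $\eps$ they come from F\"uredi's graphs and have dimension $O((\sqrt n+\eps n)\log n)$. In polylogarithmic dimension, the best lower bound at $\eps=0$ was $\Omega(\sqrt{n/\log n})$, in dimension $O(\log^3n)$~\cite{wd}; this improved the bound $\Omega(\sqrt n/\log n)$ of~\cite{diwan}. Waizer and Danieli identify the dimension as the main open issue and ask whether~\eqref{eq:phase} holds in polylogarithmic or constant dimension. Constant dimension is excluded by the bound $\AN_d(n,0)\leq2^{O(d)}$ of Arya and Mount~\cite{aryamount}.

Realizing a finite geometry exactly by Euclidean balls, as is done in~\cite{wd}, meets a polynomial barrier. The incidence matrix of an $n$-point projective plane has sign-rank $\Omega(n^{1/4})$~\cite{forster,amy}, so balls that cut out all of its lines need dimension $\Omega(n^{1/4})$. We avoid this barrier by realizing only a constant fraction of the incidences. Our results are as follows.

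\begin{enumerate}[label=\textbf{(\arabic*)}]
\item \textbf{The complete phase in dimension $n^{o(1)}$.}
For a universal constant $C$, all $0\leq\eps<1$, and all $d\geq\exp(C\sqrt{\log n\log\log n})$,
\[
 \AN_d(n,\eps)=\Theta\bigl(\min\{1/\eps,\sqrt n\}\bigr).
\]
One dataset witnesses the lower bound for every $\eps$ (Theorem~\ref{thm:phase}). In particular, navigable graphs can require $\Omega(n^{3/2})$ edges in subpolynomial dimension. This is our main result.

\item \textbf{Dimension $O(\log^2n)$.}
Here one dataset forces average out-degree $\Omega(1/\eps)$ for all $\eps\geq C\sqrt{\log n/n}$ (Theorem~\ref{thm:slab}), and another forces $\Omega(\sqrt n/\log^{1/4}n)$ at $\eps=0$ (Corollary~\ref{cor:polylog}). Both save a logarithm in the dimension over~\cite{wd}, and the second also increases the degree.

\item \textbf{The leading constant.}
If $\eps\to0$ and $\eps\sqrt{n/\log n}\to\infty$, then $\AN(n,\eps)=(1+o(1))/\eps$ (Theorem~\ref{thm:sharp}). The earlier bounds were $c/\eps$ and $4/\eps$.
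\end{enumerate}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:charging} turns low-rank matrices into hard datasets. Section~\ref{sec:gauss} treats the moderate-error regime with random constructions. Section~\ref{sec:carry}, which does not depend on Section~\ref{sec:gauss}, proves the main result. Section~\ref{sec:discussion} describes what remains open, and Appendix~\ref{app} contains two deferred proofs.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are natural unless a base is shown, $n$ is sufficiently large, and $1/0=\infty$. For real $y$, we write $\{y\}$ for its fractional part and $\tn{y}$ for its distance to the nearest integer.

\subsection{Navigation model}

\begin{definition}
Let $P\subset\R^d$ have $n$ points. An edge $u\to v$ \emph{serves} a target $t\in P\setminus\{u\}$ if $\|v-t\|_2<\|u-t\|_2$. A directed graph $G$ on $P$ is \emph{$(1-\eps)$-almost navigable} if, for each $u\in P$, at most $\eps(n-1)$ targets are served by no edge leaving $u$. It is \emph{navigable} if this holds with $\eps=0$.
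\end{definition}

If $\eps<1$, every vertex of such a graph has out-degree at least one.

\begin{definition}
A finite set is \emph{generic} if its pairwise distances are distinct. Let $\AN_d(n,\eps)$ be the maximum, over generic $n$-point sets $P\subset\R^d$, of the least average out-degree of a $(1-\eps)$-almost navigable graph on $P$. Put $\AN(n,\eps)=\max_d\AN_d(n,\eps)$.
\end{definition}

The quantity $\AN_d$ is nondecreasing in $d$. The upper bounds of~\cite{avimusco,conway} state that
\begin{equation}
 \AN(n,\eps)=O\bigl(\min\{1/\eps,\sqrt n\}\bigr).
 \label{eq:upper}
\end{equation}

\subsection{Scores and ordered load}

A \emph{score matrix} is a real matrix $F$ whose rows are indexed by a set $U$ of at least two \emph{sources} and whose columns are indexed by a disjoint set $T$ of \emph{targets}. A smaller score $F(u,t)$ will mean that $u$ is closer to $t$.

\begin{definition}
The \emph{ordered load} of $W\subseteq T$ at $u\in U$ is
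\[
 \Lambda(u,W)=\max_{v\in U\setminus\{u\}}
 \bigl|\{t\in W:F(v,t)\leq F(u,t)\}\bigr|.
\]
\end{definition}

\subsection{Nearly orthogonal vectors}

For independent uniform points $x,y\in\mathbb S^{d-1}$ and $\rho\geq0$, the standard cap estimate~\cite[Lemma~2.2]{ball} gives
\begin{equation}
 \Pr\bigl(|\langle x,y\rangle|>\rho\bigr)\leq2e^{-d\rho^2/2}.
 \label{eq:cap}
\end{equation}
By a union bound, there are $n$ unit vectors in dimension $O(\log n)$ whose pairwise inner products lie in $[-1/4,1/4]$. We call such vectors \emph{nearly orthogonal}.

\section{The ordered charging theorem}
\label{sec:charging}

The following theorem combines the local charging argument of~\cite{wd} with a realization that needs no gap between small and large scores. The dimension is then governed by the rank of the score matrix.

\begin{theorem}
\label{thm:charging}
Let $F$ be a score matrix of rank at most $R$, with $|U|+|T|=n$. There is a generic $n$-point set in dimension $R+O(\log n)$, indexed by $U\cup T$, with the following property. For every $\eps$, every $(1-\eps)$-almost navigable graph $G$ on it, every $u\in U$, and every $W\subseteq T$,
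\begin{equation}
 \outdeg_G(u)\geq\frac{|W|-\eps n}{\max\{1,\Lambda(u,W)\}}.
 \label{eq:charging}
\end{equation}
\end{theorem}

\begin{proof}
After multiplying $F$ by a positive constant, write $F(u,t)=\langle a_u,b_t\rangle$ with vectors $a_u,b_t\in\R^R$ of norm at most $1/10$. Take nearly orthogonal unit vectors $(z_t)_{t\in T}$ in dimension $O(\log n)$, and put
\[
 p_u=\Bigl(a_u,\sqrt{1/100-\|a_u\|_2^2},\,0\Bigr),
 \qquad
 p_t=(-b_t,\,0,\,z_t).
\]
For $u\in U$ and distinct $t,t'\in T$,
\[
 \|p_u-p_t\|_2^2=1.01+\|b_t\|_2^2+2F(u,t)\leq1.04,
 \qquad
 \|p_{t'}-p_t\|_2^2\geq\|z_{t'}-z_t\|_2^2\geq1.5.
\]
Consequently:
\begin{enumerate}[label=(\roman*)]
\item if $F(u,t)<F(v,t)$, then $p_u$ is strictly closer to $p_t$ than $p_v$ is;
\item every source is strictly closer to $p_t$ than any target $t'\neq t$ is.
\end{enumerate}
These strict inequalities survive small perturbations. Configurations with a repeated point or a repeated distance lie in finitely many proper algebraic subsets, so we may make the set generic while keeping (i) and (ii).

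The edges leaving $u$ serve at least $|W|-\eps n$ members of $W$. By (i), an edge to another source serves at most $\Lambda(u,W)$ of them. By (ii), an edge to a target serves at most one. This proves~\eqref{eq:charging}.
\end{proof}

\section{The Gaussian constructions}
\label{sec:gauss}

\subsection{Slabs in place of caps}

Two spherical caps of measure $\eps$ are nearly independent when their centers have inner product $O(1/\log(1/\eps))$. This requirement produces the factor $\log^2(1/\eps)$ in the dimension in~\cite{wd}. For two thin slabs, any constant angle is enough. A slab is a sublevel set of a squared linear form, a standard device in incidence geometry (see, e.g.,~\cite{chanharpeled}), and so it gives a score matrix of small rank.

\begin{theorem}
\label{thm:slab}
For a universal constant $C$, there is a generic $n$-point set in dimension $O(\log^2n)$ with the following property. For every $C\sqrt{\log n/n}\leq\eps<1$, every $(1-\eps)$-almost navigable graph on it has at least $n/2$ vertices of out-degree at least $1/(800\eps)$.
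\end{theorem}

\begin{proof}
Let $|U|=\lceil n/2\rceil$ and $|T|=\lfloor n/2\rfloor$. Take nearly orthogonal unit vectors $x_u\in\R^N$ with $N=O(\log n)$, and independent standard Gaussian vectors $g_t\in\R^N$. The matrix $F(u,t)=\langle x_u,g_t\rangle^2$ has rank at most $N^2$.

Let $\tau\in[C\sqrt{\log n/n},1]$ be a power of two, and put $W_u=\{t:F(u,t)\leq\tau^2\}$. The standard normal density exceeds $0.24$ on $[-1,1]$. For $u\neq v$, the joint density of $\langle x_u,g_t\rangle$ and $\langle x_v,g_t\rangle$ is at most $1/(2\pi\sqrt{15/16})<1/4$. Hence
\[
 \mathbb E|W_u|\geq\tau n/5,
 \qquad
 \mathbb E|W_u\cap W_v|\leq\tau^2n/2.
\]
By Chernoff's bounds, the inequalities
\[
 |W_u|\geq\tau n/10,
 \qquad
 |W_u\cap W_v|\leq\tau^2n
\]
fail with probability at most $e^{-\tau n/40}$ and $e^{-\tau^2n/6}$, respectively. Both probabilities are below $n^{-4}$ when $C$ is large. We may therefore fix the $g_t$ so that the inequalities hold for all $u\neq v$ and all $O(\log n)$ values of $\tau$. Then $\Lambda(u,W_u)\leq\tau^2n$.

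Apply Theorem~\ref{thm:charging}. If $\eps\leq1/40$, choose $\tau\in[20\eps,40\eps)$. Every $u\in U$ has out-degree at least
\[
 \frac{\tau n/10-\eps n}{\tau^2n}\geq\frac1{20\tau}\geq\frac1{800\eps}.
\]
If $\eps>1/40$, the claimed bound is less than one.
\end{proof}

\subsection{The leading constant}

Dividing the points into sources and targets loses a constant factor. To find the exact constant we return to the random spherical instance of~\cite{wd}, in which every point plays both roles.

\begin{theorem}
\label{thm:sharp}
For each $\delta\in(0,1)$ there are $C,\eps_0>0$ such that, whenever $C\sqrt{\log n/n}\leq\eps\leq\eps_0$ and $d\geq C\log n\log^2(1/\eps)$,
\[
 \frac{1-\delta}{\eps}\leq\AN_d(n,\eps)\leq\AN(n,\eps)
 \leq\frac1\eps+\log\frac1\eps+1.
\]
The last inequality holds for all $0<\eps<1$.
\end{theorem}

\paragraph{Proof overview.}
For the upper bound we run the clique argument of~\cite{conway,avimusco}, removing one point at a time. For the lower bound we show that, whichever $k$ neighbors a point chooses, it is closer than all of them to nearly a $1/k$ fraction of the targets. This is a one-sided form of approximate min-wise independence~\cite{bcfm}. It rests on the following lemma, which is proved in Appendix~\ref{app:minwise} by truncated inclusion--exclusion, as in~\cite{indyk}.

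\begin{lemma}
\label{lem:minwise}
For each $\eta\in(0,1)$ there are $\gamma>0$ and $k_0\geq3$ with the following property. Let $k\geq k_0$, and let $X_0,\ldots,X_k$ be jointly Gaussian standard normal variables with pairwise correlations at most $\gamma/\log k$ in absolute value. Then
\[
 \Pr(X_0<X_i\text{ for all }1\leq i\leq k)\geq(1-\eta)/k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the upper bound, put $k=\lceil1/\eps\rceil$. While $j\geq1$ points remain unprocessed, let $S$ consist of $\min\{j,k\}$ of them. Each point of $P\setminus S$ has a unique nearest point in $S$, so some $u\in S$ is nearest to at most $(n-1)/|S|$ of these points. Join $u$ to the rest of $S$. This serves all other targets.

If $|S|=k$, at most $\eps(n-1)$ targets are left unserved. If $|S|<k$, join $u$ directly to each unserved target. In either case, mark $u$ as processed. The resulting average out-degree is at most
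\[
 k-1+\sum_{j=1}^{k-1}\frac1j\leq\frac1\eps+\log\frac1\eps+1.
\]

For the lower bound, apply Lemma~\ref{lem:minwise} with $\eta=\delta/4$, and now put $k=\lfloor(1-\delta)/\eps\rfloor$. Choose $\eps_0$ so that $k\geq k_0$. The range of $\eps$ gives $n\geq C^2k^2\log n$, and hence $k+1\leq\eta n$ for large $C$. Sample $n$ independent uniform points of $\mathbb S^{d-1}$. They are generic almost surely. By~\eqref{eq:cap}, for large $C$ all their inner products are at most $\rho=\gamma/\log k$ in absolute value, with probability at least $1-n^{-2}$.

Fix $k+1$ distinct indices, and condition on their points $x_0,\ldots,x_k$, assuming that their pairwise inner products lie in $[-\rho,\rho]$. Any other sample point is distributed as $g/\|g\|_2$ for a standard Gaussian vector $g$. Lemma~\ref{lem:minwise}, with $X_i=-\langle g,x_i\rangle$, shows that it is strictly closer to $x_0$ than to each of $x_1,\ldots,x_k$ with probability at least $(1-\eta)/k$. The number of such points is thus binomial with mean at least $(1-\eta)^2n/k$. It is below $(1-\eta)^3n/k$ with probability at most
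\[
 \exp\!\left(-\frac{\eta^2(1-\eta)^2n}{2k}\right)\leq n^{-k-3},
\]
again for large $C$. There are at most $n^{k+1}$ choices of indices.

Therefore, with probability at least $1-2n^{-2}$, any set of at most $k$ edges leaving any point fails to serve at least
\[
 \frac{(1-\eta)^3n}{k}\geq\frac{1-3\eta}{1-\delta}\,\eps n>\eps n
\]
targets. On such a sample, every vertex of a $(1-\eps)$-almost navigable graph has out-degree at least $k+1>(1-\delta)/\eps$.
\end{proof}

\section{The carry construction}
\label{sec:carry}

When $\eps$ is well below $\sqrt{\log n/n}$, the overlaps of random neighborhoods are no longer uniformly close to their means. We use instead the fact that two cubic polynomials agree at no more than three points, as in the Kautz--Singleton construction~\cite{ks}. The task is to express this finite-field structure by a real matrix of small rank.

The construction has two parameters: a base $B$ and a window width $w$. A wider window costs more dimensions and gives a stronger bound.

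\begin{theorem}
\label{thm:carry}
There are universal constants $c,n_0>0$ with the following property. Let $n\geq n_0$, and let $B,w$ be integers such that
\[
 2\leq B\leq\log n,
 \qquad
 1\leq w\leq\sqrt m,
 \qquad\text{where }
 m=3\bigl\lceil\tfrac13\log_B(2n)\bigr\rceil.
\]
Put $\theta=w/\sqrt m$. Put $\Delta=2$ if $w=1$, and $\Delta=40w$ otherwise. There is a generic $n$-point set in dimension $(mB)^{\Delta}+O(\log n)$ on which, for every $0\leq\eps<1$, every $(1-\eps)$-almost navigable graph has at least $n/2$ vertices of out-degree at least
\[
 c\min\bigl\{\theta/\eps,\sqrt{\theta n}\bigr\}.
\]
\end{theorem}

\paragraph{Proof overview.}
Sources are cubic polynomials $f$ modulo a prime $q$. A target names an argument $s$ and a value $i$, and should prefer the sources with $f(s)$ close to $i$. If we expand the coefficients of $f$ into $m$ digits, then $f(s)/q$ is congruent modulo $1$ to a sum of $m$ numbers in $[0,1)$, each depending on one digit. This sum has small rank. Its integer part, the \emph{carry}, has up to $m$ possible values, but it usually lies in an interval of length $O(\sqrt m)$.

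A polynomial of degree $O(w)$ imitates reduction modulo $1$ on a window of width $w$, and $O(1/\theta)$ copies of each target cover the likely windows. Outside its window the polynomial can only overestimate the score. An unusual carry can therefore remove a source from the neighborhood of a target, but it cannot create a new overlap.

Interpolating only on the likely values of a sum is the idea behind the probabilistic-rank bounds of Alman and Williams~\cite{aw}. Here we also need the error to be one-sided on the whole real line.

\subsection{A one-sided folding polynomial}

\begin{lemma}
\label{lem:fold}
For each integer $w\geq1$ there is a real polynomial $\Phi_w$ of degree at most $40w$ such that
\begin{align}
 \Phi_w(y)&\geq\tn{y}^2&&\text{for all }y\in\R,
 \label{eq:fold-lower}\\
 \Phi_w(y)&\leq16\tn{y}^2&&\text{for }|y|\leq w/2.
 \label{eq:fold-upper}
\end{align}
For $w=1$ we take $\Phi_1(y)=y^2$.
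\end{lemma}

\begin{proof}
The case $w=1$ is immediate. For $w\geq2$, put $N=20w$ and
\[
 \sigma(y)=\sin^2(\pi y),
 \qquad
 \omega(y)=y^{N-2w-1}\prod_{a=-w}^{w}(y-a),
 \qquad
 A=\frac{(2\pi)^{2N}}{2\,(2N)!}.
\]
The polynomial $\omega$ is monic of degree $N$. Let $H$ be the Hermite interpolant of $\sigma$ at the $2N$ zeros of $\omega^2$, counted with multiplicity. Thus $\deg H<2N$. For every real $y$, the remainder formula gives a real $\xi$ with
\[
 \sigma(y)-H(y)=\frac{\sigma^{(2N)}(\xi)}{(2N)!}\,\omega(y)^2.
\]
Since $\sigma(y)=(1-\cos2\pi y)/2$, the right side is at most $A\omega(y)^2$ in absolute value. Hence $\Phi_w=H+A\omega^2$ has degree $2N$ and satisfies
\[
 \sigma(y)\leq\Phi_w(y)\leq\sigma(y)+2A\omega(y)^2
 \qquad(y\in\R).
\]
We also have $4\tn{y}^2\leq\sigma(y)\leq\pi^2\tn{y}^2$. This proves~\eqref{eq:fold-lower}.

Now let $|y|\leq w/2$. One linear factor of $\omega(y)$ has absolute value $\tn{y}$, and every other factor has absolute value at most $2w$. Using $(2N)!\geq(2N/e)^{2N}$,
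\[
 2A\omega(y)^2
 \leq\frac{(4\pi w)^{2N}}{(2N)!}\tn{y}^2
 \leq\Bigl(\frac{\pi e}{10}\Bigr)^{2N}\tn{y}^2
 \leq\tn{y}^2.
\]
As $\pi^2+1<16$, we obtain~\eqref{eq:fold-upper}.
\end{proof}

\subsection{Lifting the code}

Fix parameters as in Theorem~\ref{thm:carry}, and put $\ell=m/3$. By Bertrand's postulate there is a prime $q$ with
\begin{equation}
 \tfrac18\sqrt{\theta n}\leq q\leq\tfrac14\sqrt{\theta n}.
 \label{eq:q}
\end{equation}
We have $B^m\geq2n$. Moreover, $B^\ell\leq(2n)^{1/3}\log n$ and $\theta\geq m^{-1/2}=\Omega(\log^{-1/2}n)$. Thus $B^\ell\leq q$ once $n_0$ is large.

Let $\mathcal X$ be the set of the $B^m$ strings $x=(x_{r,a})$, where $1\leq r\leq3$, $0\leq a<\ell$, and $x_{r,a}\in\{0,\ldots,B-1\}$. Write $Q=\{0,\ldots,q-1\}$. For $x\in\mathcal X$ and $s\in Q$, define
\[
 f_x(s)=\sum_{r=1}^{3}\sum_{a=0}^{\ell-1}x_{r,a}B^as^r,
 \qquad
 g(x,s)=\sum_{r=1}^{3}\sum_{a=0}^{\ell-1}
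 \left\{\frac{x_{r,a}B^as^r}{q}\right\}-\kappa_s.
\]
Here $\kappa_s$ is the integer part of the mean of the last double sum over uniform $x\in\mathcal X$. By construction,
\begin{equation}
 g(x,s)\equiv f_x(s)/q\pmod1.
 \label{eq:lift}
\end{equation}
Call $s$ \emph{central} for $x$ if $|g(x,s)|\leq2\sqrt m$. Call $x$ \emph{good} if at least $q/2$ elements of $Q$ are central for it.

\begin{lemma}
\label{lem:code}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For distinct $x,x'\in\mathcal X$, the difference $f_x(s)-f_{x'}(s)$ takes each residue modulo $q$ for at most three $s\in Q$.
\item At least $n$ strings are good.
\end{enumerate}
\end{lemma}

\begin{proof}
The three coefficients of $f_x$ lie in $[0,B^\ell)\subseteq[0,q)$, so their residues determine $x$. The constant term is zero. Hence $f_x-f_{x'}$ is a nonconstant polynomial of degree at most three over $\mathbb F_q$, which proves (a).

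Fix $s$ and let $x$ be uniform. The $m$ fractional parts in $g(x,s)$ are independent and lie in $[0,1)$, and $|\mathbb Eg(x,s)|<1$. Therefore
\[
 \mathbb E\,g(x,s)^2\leq m/4+1\leq m.
\]
So $s$ is noncentral with probability at most $1/4$. The expected fraction of noncentral $s$ is then at most $1/4$, and by Markov's inequality this fraction exceeds $1/2$ for at most half of the strings. At least $B^m/2\geq n$ strings are good.
\end{proof}

\subsection{The score matrix}

\begin{proof}[Proof of Theorem~\ref{thm:carry}]
Put $J=\lfloor2/\theta+3/2\rfloor$ and
\[
 T=Q\times Q\times\{-J,\ldots,J\}.
\]
Since $\theta\leq1$, we have $2J+1\leq8/\theta$, so~\eqref{eq:q} gives $|T|\leq n/2$. Let $U$ consist of $n-|T|\geq n/2$ good strings. For $u\in U$ and $t=(s,i,j)\in T$, set
\[
 F(u,t)=\Phi_w\bigl(g(u,s)-i/q-jw\bigr).
\]
By~\eqref{eq:fold-lower} and~\eqref{eq:lift}, every entry satisfies
\begin{equation}
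 F(u,t)\geq\tn{(f_u(s)-i)/q}^2.
 \label{eq:sound}
\end{equation}

\emph{Rank.}
Fix $t$. As a function of $u$, the argument of $\Phi_w$ is a linear combination of the $mB$ indicators $\mathbf1[u_{r,a}=b]$, where $0\leq b<B$. So is the constant function $1$. Since $\deg\Phi_w\leq\Delta$, each column of $F$ lies in the span of the products of $\Delta$ such indicators. Thus $F$ has rank at most $(mB)^\Delta$. Take the dataset supplied by Theorem~\ref{thm:charging}. It has the stated dimension and does not depend on $\eps$.

\emph{Many targets with a small score.}
Fix $u\in U$ and an integer $1\leq h\leq q$. For each $s$ that is central for $u$, and each $z\in\{0,\ldots,h-1\}$, choose $i\in Q$ and $j\in\mathbb Z$ with
\[
 i\equiv f_u(s)-z\pmod q,
 \qquad
 |g(u,s)-i/q-jw|\leq w/2.
\]
Then
\[
 |j|\leq\frac{2\sqrt m+1+w/2}{w}\leq\frac2\theta+\frac32,
\]
so $t=(s,i,j)$ belongs to $T$. The argument of $\Phi_w$ in $F(u,t)$ lies in $[-w/2,w/2]$ and is congruent to $z/q$ modulo $1$. Hence~\eqref{eq:fold-upper} gives
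\begin{equation}
 F(u,t)\leq(4z/q)^2.
 \label{eq:complete}
\end{equation}
Let $W$ be the set of these targets. Different pairs $(s,z)$ give different pairs $(s,i)$. As $u$ is good, $|W|\geq qh/2$.

\emph{Small ordered load.}
Let $v\in U\setminus\{u\}$, and suppose that $F(v,t)\leq F(u,t)$ for the target $t\in W$ obtained from $(s,z)$. Apply~\eqref{eq:sound} to $v$ and~\eqref{eq:complete} to $u$. This gives $\tn{(f_v(s)-i)/q}\leq4z/q$. By the triangle inequality,
\[
 \tn{(f_v(s)-f_u(s))/q}\leq\frac{5z}{q}\leq\frac{5(h-1)}{q}.
\]
Thus $f_v(s)-f_u(s)$ lies in a fixed set of at most $10h$ residues. By Lemma~\ref{lem:code}(a), at most $30h$ values of $s$ qualify. Each occurs in at most $h$ members of $W$, so
\[
 \Lambda(u,W)\leq30h^2.
\]

\emph{Charging.}
Let $G$ be $(1-\eps)$-almost navigable, and take $h=\max\{1,\lceil4\eps n/q\rceil\}$. If $h\leq q$, Theorem~\ref{thm:charging} gives
\[
 \outdeg_G(u)\geq\frac{qh/2-\eps n}{30h^2}\geq\frac{q}{120h}.
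\]
If $h>q$, the bound $\outdeg_G(u)\geq q/(120h)$ still holds, because every out-degree is at least one. Finally, $h\leq\max\{1,8\eps n/q\}$, so~\eqref{eq:q} yields
\[
 \frac qh\geq\min\left\{q,\frac{q^2}{8\eps n}\right\}
 \geq\min\left\{\frac{\sqrt{\theta n}}8,\frac{\theta}{512\,\eps}\right\}.
\]
This proves the required bound for every $u\in U$.
\end{proof}

\subsection{The complete phase}

A window of width about $\sqrt m$ makes $\theta$ constant and gives the main result.

\begin{theorem}
\label{thm:phase}
There are universal constants $c,C>0$ with the following property. For every sufficiently large $n$ there is a generic $n$-point set in dimension at most
\[
 d_0=\exp\bigl(C\sqrt{\log n\log\log n}\bigr)
\]
on which, for every $0\leq\eps<1$, every $(1-\eps)$-almost navigable graph has at least $n/2$ vertices of out-degree at least $c\min\{1/\eps,\sqrt n\}$. Consequently,
\[
 \AN_d(n,\eps)=\Theta\bigl(\min\{1/\eps,\sqrt n\}\bigr)
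 \qquad\text{for all }d\geq d_0\text{ and }0\leq\eps<1.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:carry} with $B=\lfloor\log n\rfloor$ and $w=\lfloor\sqrt m\rfloor$. Then $\theta\geq1/2$, $m=\Theta(\log n/\log\log n)$, and $mB\leq\log^2n$. Therefore
\[
 \log\bigl((mB)^\Delta\bigr)\leq80\sqrt m\,\log\log n
 =O\bigl(\sqrt{\log n\log\log n}\bigr).
\]
This proves the first statement. The second follows from~\eqref{eq:upper} and monotonicity in $d$.
\end{proof}

Narrower windows give smaller dimensions at a small cost in degree.

\begin{corollary}
\label{cor:polylog}
For a universal constant $C$ and every $d\geq C\log^2n$,
\[
 \AN_d(n,0)=\Omega\bigl(\sqrt n/\log^{1/4}n\bigr).
\]
For $\log^{100}n\leq d\leq\exp(\sqrt{\log n\log\log n})$,
\[
 \AN_d(n,0)=\Omega\!\left(\sqrt n
 \left(\frac{\log^2d}{\log n\log\log n}\right)^{1/4}\right).
\]
\end{corollary}

\begin{proof}
For the first bound, apply Theorem~\ref{thm:carry} with $B=2$ and $w=1$. The dimension is $4m^2+O(\log n)=O(\log^2n)$, and $\theta=\Theta(\log^{-1/2}n)$.

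For the second, take $B=\lfloor\log n\rfloor$ and $w=\lfloor\log d/(100\log\log n)\rfloor$. Since $m\geq\log n/\log\log n$, we have $1\leq w\leq\sqrt m$. The dimension is at most $(\log n)^{80w}+O(\log n)\leq d$, and $\theta=\Theta(\log d/\sqrt{\log n\log\log n})$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have not settled the polylogarithmic question of Waizer and Danieli. The least dimension in which $\Omega(n^{3/2})$ edges can be forced now lies between $\Omega(\log n)$ and $\exp(O(\sqrt{\log n\log\log n}))$. In dimension $O(\log^2n)$, a factor $O(\log^{1/4}n)$ in the degree remains. Also, the instances built from Theorem~\ref{thm:charging} force large degree at half of the points. This is enough for $\AN_d$, but several instances in~\cite{wd} force it at every point.

Any further improvement must pass through an extremal graph for the Zarankiewicz problem, because the charging argument has the following converse. Its proof is in Appendix~\ref{app:converse}.

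\begin{proposition}
\label{prop:converse}
Fix $0<c\leq1$, and let $n$ be sufficiently large in terms of $c$. Suppose that every navigable graph on a generic $n$-point set has at least $cn^{3/2}$ edges. Then there is a set $W$ of at least $cn^{3/2}/4$ ordered pairs of points with two properties. For distinct $u,v$, at most $64/c^2$ points $t$ have $(u,t),(v,t)\in W$. For each $(u,t)\in W$, at most $128\sqrt n/c^3$ points are closer to $t$ than $u$ is.
\end{proposition}

The scale $\exp(\sqrt{\log n})$ also appears in matrix rigidity. Cao, Qi, and Wang~\cite{cqw} proved that reducing the rank of the $N\times N$ Fourier matrix to $2^{\sqrt{\log_2N}}$ requires changing a constant fraction of its entries. Their theorem concerns entries rather than orderings and gives no lower bound for our problem. It does suggest that reaching polylogarithmic dimension will need more than a better treatment of the carry.

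\begin{thebibliography}{99}

\bibitem{aw}
J.~Alman and R.~Williams.
Probabilistic rank and matrix rigidity.
In \emph{STOC}, 2017.

\bibitem{amy}
N.~Alon, S.~Moran, and A.~Yehudayoff.
Sign rank versus VC dimension.
In \emph{COLT}, 2016. arXiv:1503.07648.

\bibitem{aryamount}
S.~Arya and D.~M. Mount.
Approximate nearest neighbor queries in fixed dimensions.
In \emph{SODA}, 1993.

\bibitem{avimusco}
P.~Avi and C.~Musco.
Almost navigable graphs.
arXiv:2607.14564, 2026.

\bibitem{ball}
K.~Ball.
An elementary introduction to modern convex geometry.
In \emph{Flavors of Geometry}, Cambridge University Press, 1997.

\bibitem{bcfm}
A.~Z. Broder, M.~Charikar, A.~M. Frieze, and M.~Mitzenmacher.
Min-wise independent permutations.
\emph{J. Comput. System Sci.} 60 (2000), 630--659.

\bibitem{cqw}
Y.~Cao, H.~Qi, and H.~Wang.
Separating $\mathsf{PH}^{\mathrm{cc}}$ from $\mathsf{PSPACE}^{\mathrm{cc}}$ via Walsh--Hadamard rigidity.
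arXiv:2612.21418, 2026.

\bibitem{chanharpeled}
T.~M. Chan and S.~Har-Peled.
On the number of incidences when avoiding an induced biclique in geometric settings.
In \emph{SODA}, 2023. arXiv:2112.14829.

\bibitem{conway}
A.~Conway, L.~Dhulipala, M.~Farach-Colton, R.~Johnson, B.~Landrum, C.~Musco, Y.~Shechter, T.~Suel, and R.~Wen.
Efficiently constructing sparse navigable graphs.
arXiv:2507.13296, 2025.

\bibitem{diwan}
H.~Diwan, J.~Gou, C.~Musco, C.~Musco, and T.~Suel.
Navigable graphs for high-dimensional nearest neighbor search: constructions and limits.
In \emph{NeurIPS}, 2024. arXiv:2405.18680.

\bibitem{forster}
J.~Forster.
A linear lower bound on the unbounded error probabilistic communication complexity.
\emph{J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{indyk}
P.~Indyk.
A small approximately min-wise independent family of hash functions.
\emph{J. Algorithms} 38 (2001), 84--90.

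\bibitem{ks}
W.~H. Kautz and R.~C. Singleton.
Nonrandom binary superimposed codes.
\emph{IEEE Trans. Inform. Theory} 10 (1964), 363--377.

\bibitem{wd}
T.~Waizer and Y.~Danieli.
The price of almost navigability.
arXiv:2609.02498, 2026.

\end{thebibliography}

\appendix
\section{Deferred proofs}
\label{app}

\subsection{Proof of Lemma~\ref{lem:minwise}}
\label{app:minwise}

\begin{proof}
The series $\sum_{j\geq0}(-1)^jA^{j+1}/(j+1)!$ sums to $1-e^{-A}$. We may therefore choose $A>0$, and then an odd integer $J$, both depending only on $\eta$, such that
\[
 \sum_{j=0}^{J}(-1)^j\frac{A^{j+1}}{(j+1)!}\geq1-\frac\eta2.
\]
Put $L=3\sqrt{\log k}$. For large $k$ there is an interval $I=[-L,a]\subseteq[-L,0]$ of standard normal measure $A/k$. For $S\subseteq\{1,\ldots,k\}$, let $E_S$ be the event that $X_0\in I$ and $-L\leq X_i\leq X_0$ for all $i\in S$.

Suppose that $|S|=j\leq J$. If the variables were independent, symmetry would give $\Pr(E_S)=(A/k)^{j+1}/(j+1)$. The covariance matrix $\Sigma$ of $(X_i)_{i\in S\cup\{0\}}$ satisfies
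\[
 \|\Sigma-\mathrm{Id}\|_{\mathrm{op}}\leq J\gamma/\log k\leq1/2
\]
when $\gamma$ is small. At a point $y\in I^{j+1}$ we have $\|y\|_2^2\leq9(J+1)\log k$. The logarithm of the ratio of the true density to the independent density at $y$ is therefore
\[
 -\tfrac12\log\det\Sigma-\tfrac12y^T(\Sigma^{-1}-\mathrm{Id})y=O(J^2\gamma).
\]
It follows that $\Pr(E_S)=(1+O_J(\gamma))(A/k)^{j+1}/(j+1)$.

Since $J$ is odd, Bonferroni's inequality inside $E_\emptyset$ gives
\[
 \Pr\Bigl(E_\emptyset\setminus\bigcup_{i=1}^kE_{\{i\}}\Bigr)
 \geq\sum_{j=0}^{J}(-1)^j\sum_{|S|=j}\Pr(E_S)
 \geq\frac1k\Bigl(1-\frac\eta2-O_{A,J}(\gamma+1/k)\Bigr).
\]
On this event, each $X_i$ with $i\geq1$ is either greater than $X_0$ or less than $-L$. The probability that some such $X_i$ is less than $-L$ is at most $ke^{-L^2/2}=k^{-7/2}$. Taking $\gamma$ small and $k_0$ large proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}
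\label{app:converse}

\begin{proof}
Call a pair $(u,t)$ with $u\neq t$ \emph{open} if no current edge leaving $u$ serves $t$. Split the points into at most $8\sqrt n/c$ groups of size at most $c\sqrt n/4$, and make each group a clique, as in~\cite{conway}. This uses at most $cn^{3/2}/4$ edges. For each $t$, only the member of a group nearest to $t$ can form an open pair with it. Hence at most $8n^{3/2}/c$ pairs are open.

Put $\lambda=32/c^2$. As long as some edge would close more than $\lambda$ open pairs, add it. This adds at most $cn^{3/2}/4$ edges. Let $W_0$ be the set of pairs that remain open. Adding one direct edge for each of them gives a navigable graph, so $|W_0|\geq cn^{3/2}/2$.

If $(u,t),(v,t)\in W_0$ with $u\neq v$, then by genericity one of the edges $u\to v$ and $v\to u$ would close one of these two pairs. Thus there are at most $2\lambda$ such $t$.

Let $r(u,t)$ be the number of points closer to $t$ than $u$ is. It equals the number of edges that would close $(u,t)$, so $\sum_{(u,t)\in W_0}r(u,t)\leq\lambda n^2$. Consequently, at most $cn^{3/2}/4$ pairs in $W_0$ have $r(u,t)>4\lambda\sqrt n/c$. Removing them leaves the required set $W$.
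\end{proof}

\end{document}
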